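\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Ni}{\mathbb N_\infty}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\GP}{\mathsf{GP}^2}
\newcommand{\mGP}{\mu\mathsf{GP}^2}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Feas}{\mathrm{Feas}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\lfp}{\operatorname{lfp}}
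\newcommand{\lc}{\operatorname{lc}}

\title{On two-variable guarded logic\\ with arbitrary local arithmetic constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-variable guarded fragment with local Presburger quantifiers is known to be $\EXP$-complete, over arbitrary and over finite structures. We determine exactly which stronger arithmetics may replace Presburger arithmetic in these quantifiers, even when fixpoints are added to the logic. Satisfiability is decidable if and only if the existential theory of the arithmetic is, and it stays $\EXP$-complete whenever that theory is in $\EXP$. Finite satisfiability is decidable if and only if one can decide whether the convex hull of an existentially definable set contains the origin. We prove that the second condition is strictly stronger, and that it holds for divisibility and for exponentiation. For constraints given by finite automata, both problems are $\EXP$-complete.
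\end{abstract}

\section{Introduction}

This paper is about two-variable guarded logic whose quantifiers do arithmetic on the neighbourhood of an element. With linear arithmetic this is the logic $\GP$ of Bednarczyk et al.~\cite{BOPT}. Lu and Tan~\cite{LT}, and independently Bednarczyk and Fiuk~\cite{BF}, proved that its satisfiability problem is $\EXP$-complete. Benedikt, Lu and Tan~\cite{BLT} later proved the same for finite satisfiability.

We remove the assumption that the arithmetic is linear. For any family $\fA$ of numerical relations that includes the linear ones, the logic $\GP[\fA]$ may apply these relations to numbers of neighbours. With a suitable $\fA$ it can say ``the number of red successors divides the number of blue predecessors'', or ``the in-degree is $2$ to the power of the out-degree''. We also treat the extension $\mGP[\fA]$ with arbitrarily nested fixpoints.

Two purely numerical problems govern these logics. The problem $\Feas(\fA)$ asks whether a quantifier-free formula over $\fA$ has a solution. The problem $\Hull(\fA)$ asks whether the origin lies in the convex hull of a given linear image of the solution set.

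\begin{thm}\label{thm:main}
Let $\fA$ be an arithmetic, and let $\mathcal L$ be $\GP[\fA]$ or $\mGP[\fA]$.
\begin{enumerate}
\item Satisfiability for $\mathcal L$ is decidable if and only if $\Feas(\fA)$ is. It is $\EXP$-complete if $\Feas(\fA)$ is in $\EXP$, and it is in $\NEXP$ if $\Feas(\fA)$ is.
\item Finite satisfiability for $\mathcal L$ is decidable if and only if $\Hull(\fA)$ is.
\end{enumerate}
\end{thm}

One would like $\Feas(\fA)$ to settle the finite case as well. We show that in general it does not, but that it does for the three classical decidable extensions of existential Presburger arithmetic.

\begin{thm}\label{thm:table}
The following hold for both $\GP[\fA]$ and $\mGP[\fA]$.
\begin{center}
\begin{tabular}{l|l|l}
Relations added to the linear ones & Satisfiability & Finite satisfiability\\\hline
none, or all automatic relations & $\EXP$-complete & $\EXP$-complete\\
$z\le 2^{z'}$ & $\EXP$-complete & decidable\\
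$z\mid z'$ & $\NEXP$-complete & decidable\\
those of Section~\ref{sec:counter} & decidable & undecidable
\end{tabular}
\end{center}
\end{thm}

The first row contains the theorems of~\cite{LT,BF,BLT}. We obtain no complexity upper bound for the two finite satisfiability problems marked ``decidable''. Constant symbols cannot be added to Theorem~\ref{thm:main}: one constant makes $\GP$ with divisibility undecidable (Proposition~\ref{prop:const}).

The difficulty lies in finite models. There the numbers of edge ends must balance, and for non-linear constraints the cone of possible degree vectors need not be polyhedral. The obstruction to a finite model could then be a hyperplane with irrational coefficients. We prove that for divisibility and for exponentiation a rational obstruction always exists, so that it can be found by search.

\paragraph{Other related work.}
The use of linear programming for finite models of guarded logic with counting is familiar from Pratt-Hartmann~\cite{PH}. Benedikt, Lu, Perry and Tan~\cite{BLPT} recently proved finite satisfiability decidable when global linear constraints are added to $\GP$. Their extension is incomparable with ours.

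Hausmann and Schr\"oder~\cite{HS} reduce $\mu$-calculi with Presburger and certain polynomial modalities to a one-step satisfiability problem. Theorem~\ref{thm:main}(1) follows this pattern, but their logics have no inverse relations. Satisfiability for the two-way graded $\mu$-calculus is in $\EXP$~\cite{BLMV}. Guarded fixpoint logic without counting is decidable over arbitrary~\cite{GW} and over finite structures~\cite{Boj,BB}.

To handle fixpoints in finite models we solve linear equations with ordered data. Hofman and Lasota~\cite{HL} solved these when each equation is indexed by one data value, using the forward and backward tests for continuous Petri nets~\cite{FH}. Our rule (B) is a recursive form of those tests. For unordered tuples see~\cite{GHL}. Convex hulls of automatic sets were studied by Finkel and Leroux~\cite{FL}. Our treatment of divisibility adapts the Chinese remainder construction of Lipshitz~\cite{Lip}, and ordering powers by magnitude goes back to Semenov~\cite{Sem}.

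\paragraph{Organisation.}
Sections~\ref{sec:arith} and~\ref{sec:logic} define the arithmetics and the logic. Sections~\ref{sec:sat} and~\ref{sec:fin} prove the two parts of Theorem~\ref{thm:main}. Section~\ref{sec:hull}, which can be read directly after Section~\ref{sec:arith}, studies $\Hull(\fA)$. Section~\ref{sec:concl} concludes.

\section{Arithmetic}\label{sec:arith}

As in~\cite{LT}, numbers range over $\Ni=\N\cup\{\infty\}$, with $0\cdot\infty=0$. A \emph{term} is an expression $\delta+\sum_i\kappa_iz_i$ with natural coefficients in binary. A \emph{linear constraint} compares two terms by one of $=,\ne,\le,\ge,<,>,\equiv_d,\not\equiv_d$. Congruence holds only between finite numbers.

\paragraph{Arithmetics and systems.}
An \emph{arithmetic} $\fA$ is a set of relations on $\Ni$, named by strings, that includes all linear constraints. A name declares each argument \emph{positive}, \emph{negative} or \emph{neutral}. The relation must be upward closed in its positive arguments and downward closed in its negative ones. In a linear inequality the variables on the larger side are positive and the others are negative. The declarations matter only for fixpoints.

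A \emph{system} is a Boolean combination of relations of $\fA$ applied to terms. The problem $\Feas(\fA)$ asks whether a system has a solution in $\Ni$. Note that $z\ne z+1$ says that $z$ is finite.

A set is \emph{definable} if it has the form
\[
\{\Lambda z : z\in\N^n \text{ solves } \cC\}\subseteq\Z^d
\]
for a system $\cC$ and an integer matrix $\Lambda$. Definable sets are effectively closed under finite unions, integer linear images, and intersections with rational affine subspaces or their complements. A \emph{zero sum} from $S$ is a non-empty finite multiset of elements of $S$ with sum $0$. The problem $\Hull(\fA)$ asks whether a definable set has a zero sum, that is, whether its convex hull contains $0$. Taking $\Lambda=0$ shows that $\Hull(\fA)$ can test definable sets for emptiness, and hence for membership.

\paragraph{Four examples.}
The arithmetic $\Lin$ has only the linear constraints. The arithmetic $\Div$ adds divisibility on $\N$, and $\Pow$ adds $z\le2^{z'}$, where $2^\infty=\infty$. The arithmetic $\Aut$ adds every relation on $\N$ given by a nondeterministic finite automaton that reads binary expansions in parallel, most significant digit first, with leading zeros allowed. The automaton is part of the name.

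In each case we may guess which variables are infinite and then work over $\N$. So $\Feas(\Pow)$ is in $\mathsf{NP}$ by~\cite{CMS}, and $\Feas(\Div)$ is $\NEXP$-complete by~\cite{LOW,BCP}. The next lemma puts $\Feas(\Aut)$ in $\EXP$.

\begin{lem}\label{lem:nfa}
From a system over $\Aut$ one can build in exponential time an automaton for its set of solutions in $\N$.
\end{lem}
\begin{proof}
Name all terms by new variables. Each atom then has a deterministic automaton of exponential size; for linear constraints see~\cite{WB}. Take the product and project the new variables away.
\end{proof}

We also need a form of the sparsity argument of Eisenbrand and Shmonin~\cite{ES}.

\begin{lem}\label{lem:sparse}
Let $A$ be a finite $0/1$ matrix with $n$ rows, one of which consists of ones. Call $z'$ a \emph{variant} of $z$ if $Az'=Az$ and the support of $z'$ is contained in that of $z$.
\begin{enumerate}
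\item Every vector over $\N$ is a rational convex combination of variants over $\N$ with at most $4n^2$ non-zero entries.
\item Every vector over $\Ni$ has a variant with at most $5n^2$ non-zero entries.
\end{enumerate}
\end{lem}
\begin{proof}
(1) There are finitely many variants. If a variant $z'$ has $s>4n^2$ non-zero entries, then $2^s>(s+1)^n$. So two distinct subsets $X,Y$ of its support have the same column sum, and $z'$ is the midpoint of the variants $z'\pm(1_X-1_Y)$. Hence $z'$ is not a vertex of the convex hull of the variants.

(2) For each infinite entry of $Az$, keep one infinite entry of $z$ that causes it. Set the other infinite entries to zero, and apply (1) to the finite ones.
\end{proof}

\section{Two-variable guarded logic with local arithmetic quantifiers}\label{sec:logic}

Vocabularies consist of unary and binary predicates. Formulas of $\mGP[\fA]$ use the variables $x,y$ and relation variables of arity one or two. They are built from atoms and equalities by Boolean connectives and the following rules.
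\begin{itemize}
\item $\exists x\,\varphi$ is a formula if $y$ is not free in $\varphi$.
\item The \emph{local quantifier} $\rho(\#_y^{r_1}[\varphi_1],\dots,\#_y^{r_k}[\varphi_k])$ is a formula with free variable $x$. Here $\rho\in\fA$, and each \emph{guard} $r_i$ is $R(x,y)$ or $R(y,x)$ for a predicate $R$ of the vocabulary. The $i$th argument denotes the number, in $\Ni$, of $y$ satisfying $r_i\wedge\varphi_i$. The roles of $x$ and $y$ may be exchanged.
\item The least fixpoint $[\lfp X\bar x.\,\varphi](\bar u)$ is a formula, where $\bar x$ is $x$ or $xy$ and contains the free first-order variables of $\varphi$. Each free occurrence of $X$ in $\varphi$ must lie under no neutral argument, and under an even total number of negations and negative arguments.
\end{itemize}
Greatest fixpoints are obtained by duality. The fixpoint-free fragment is $\GP[\fA]$, and $\GP[\Lin]$ is the logic $\GP$. An example of a fixpoint is
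\[
\big[\lfp Xx.\ U(x)\vee \#_y^{R(x,y)}[X(y)]>\#_y^{R(x,y)}[\neg X(y)]\big](x),
\]
which defines the elements reached from $U$ by repeated majority voting.

\paragraph{Simple covers.}
Let a directed multigraph have edge set $E$. Its \emph{simple cover} has the vertices $(v,w)$, where $w:E\to\Z/3\Z$ has finite support. Each edge $e$ from $v$ to $v'$ gives an edge from $(v,w)$ to $(v',w+1_e)$. The cover has no loops and at most one edge between any two vertices. It inherits labels and degrees, and it is finite if the multigraph is.

The cover is used in the following lemma, which gives the ``only if'' parts of Theorem~\ref{thm:main}.

\begin{lem}\label{lem:lower}
$\Feas(\fA)$ reduces in polynomial time to satisfiability for $\GP[\fA]$, and $\Hull(\fA)$ reduces to finite satisfiability.
\end{lem}
\begin{proof}
Given a system, name its terms by new variables, and replace each variable $z_i$ by $\#_y^{R_i(x,y)}[\top]$. This gives a formula $\cC(x)$, and $\exists x\,\cC(x)$ is satisfiable exactly when the system has a solution.

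For $\Hull(\fA)$, move negative summands to the other side in
\[
\forall x\ \Big(\cC(x)\wedge\bigwedge_j\ \#_y^{S_j(x,y)}[\top]-\#_y^{S_j(y,x)}[\top]=\sum_i\Lambda_{ji}\,\#_y^{R_i(x,y)}[\top]\Big).
\]
Summing over the elements of a finite model gives a zero sum. Conversely, take one vertex for each summand $\Lambda z$ of a zero sum, with $z_i$ loops labelled $R_i$. Add $S_j$-edges so that out-degree minus in-degree is $(\Lambda z)_j$. This is possible because these numbers add up to zero. The simple cover is a finite model.
\end{proof}

All $\EXP$ lower bounds are inherited from the two-variable guarded fragment, which has the finite model property~\cite{Gra}.

\paragraph{The normal form.}
We translate sentences into conditions on labelled graphs. A digraph whose nodes have priorities in $\N$ is \emph{good} if, on each infinite path, the largest priority that occurs infinitely often is even.

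\begin{defi}
A \emph{specification} $\cS$ consists of the following finite data.
\begin{itemize}
\item A directed multigraph $(\Pi,K)$ of \emph{vertex types} and \emph{edge types}, with some vertex types called \emph{initial}. An edge type $\kappa$ has the \emph{ends} $(\kappa,0)$ at its source and $(\kappa,1)$ at its target. We write $H$ for the set of ends and $H_\pi$ for the set of ends at $\pi$.
\item A $0/1$ matrix $A$ with $n$ rows, one of them all ones, and with columns indexed by $H$. For each $\pi\in\Pi$, a system $\cC_\pi$ in $n$ variables.
\item A set $Q$ of \emph{states} with priorities, a digraph $D_\pi$ on $Q$ for each $\pi\in\Pi$, and a digraph $D_\kappa$ on $Q\times\{0,1,*\}$ for each $\kappa\in K$.
\end{itemize}
An \emph{$\cS$-graph} is a directed multigraph with a homomorphism to $(\Pi,K)$, which assigns the types. The \emph{degree vector} $z(v)\in\Ni^H$ counts the edge ends of each type at a vertex $v$.

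The \emph{trace graph} has nodes $(v,q)$ and $(e,q)$, with the priority of $q$, for all vertices $v$, edges $e$ and states $q$. It contains a copy of $D_\pi$ at each vertex of type $\pi$. It also contains a copy of $D_\kappa$ for each edge $e$ of type $\kappa$ from $v_0$ to $v_1$, in which $(q,0),(q,1),(q,*)$ are read as $(v_0,q),(v_1,q),(e,q)$.

A \emph{model} of $\cS$ is an $\cS$-graph with a good trace graph and a vertex of initial type, such that $Az(v)$ solves $\cC_\pi$ for each vertex $v$ of type $\pi$.
\end{defi}

A type-preserving homomorphism maps paths of trace graphs to paths of trace graphs. So if its target has a good trace graph, then so does its source. In particular, the simple cover of a model is a model.

\begin{lem}\label{lem:nf}
From a $\mGP[\fA]$ sentence $\varphi$ one can compute in exponential time a specification that has a (finite) model if and only if $\varphi$ does. The numbers $n$ and $|Q|$, the priorities and the sizes of the $\cC_\pi$ are polynomial in $|\varphi|$.
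\end{lem}
\begin{proof}
Call two distinct elements \emph{adjacent} if a binary predicate holds of them in some order. Add a fresh binary predicate. Replace every subformula $\exists x\,\psi$ by
\[
\Big[\lfp Yx.\ \psi\vee\bigvee_r\#_y^r[Y(y)]\ge1\Big](x),
\]
where $r$ ranges over all guards, and call the result $\varphi'(x)$. On connected structures the replacement preserves meaning. A model of $\varphi$ becomes connected if the fresh predicate is made total. Conversely, if $\varphi'$ holds of $a$, then it holds in the component of $a$, which is therefore a model of $\varphi$. So it suffices to consider $\varphi'$. We assume that no relation variable is bound twice.

We use the evaluation game between Eve and Adam. A position $(\pm\psi,a,b)$ consists of a signed subformula and values for $x$ and $y$. At an atom of the vocabulary or an equality, Eve wins if the signed atom is true. Negation changes the sign. Eve chooses at positive disjunctions and negative conjunctions, and Adam at the other connectives. From $[\lfp X\bar x.\,\psi](\bar u)$ or $X(\bar u)$ the play moves to $\psi$ with the values of $\bar u$; a single value is used for both variables. Positions $+X(\bar u)$ have odd priority and positions $-X(\bar u)$ have even priority, larger for outer fixpoints. All other positions have priority $0$.

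At a local quantifier with free variable $x$, the play first moves from $(a,b)$ to $(a,a)$ if $a\ne b$. Let $\rho'$ be its relation if the sign is $+$, and the complement otherwise. Eve chooses sets $B_i\subseteq\{c:r_i(a,c)\}$ with $(|B_1|,\dots,|B_k|)\in\rho'$. Adam chooses $i$ and $c$ with $r_i(a,c)$. He moves to $(+\varphi_i,a,c)$ if $c\in B_i$, and to $(-\varphi_i,a,c)$ otherwise. The first move is forbidden if the declaration makes $\rho'$ downward closed in argument $i$, and the second if it makes $\rho'$ upward closed. The case of the free variable $y$ is symmetric. A player who cannot move loses.

Under any interpretation of the relation variables, the signed quantifier is true exactly when Eve has a choice after which all of Adam's moves lead to true positions. This is all that the standard correctness proof of the game needs from a quantifier~\cite{GW,CKP}. So $\varphi'$ holds of $a$ if and only if Eve wins from $(+\varphi',a,a)$. She has a single positional strategy that wins from all her winning positions~\cite{Zie}. Only positions whose two elements are equal or adjacent can be reached.

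The types record such a strategy locally. A vertex type describes an element $a$. It gives the atoms true of $a$, a set of \emph{selected} positions at $(a,a)$, and Eve's choices at the selected connectives. For each selected quantifier it says which sets $B_i$ contain $a$. An edge type describes an adjacent pair $(a,b)$. It gives the two vertex types, the atoms true of the pair, and the selected positions at $(a,b)$ and $(b,a)$ with Eve's choices. It also says which sets $B_i$ chosen at one endpoint contain the other.

We keep the types in which selected atoms are true, the sets $B_i$ respect the guards, and all moves from selected positions that agree with Eve's choices lead to selected positions. These moves are the arcs of $D_\pi$ and $D_\kappa$. Here $Q$ consists of two copies of the signed subformulas, to distinguish $(a,b)$ from $(b,a)$. Besides the row of ones, $A$ has a row for each argument of each signed quantifier, with $1$ at the ends whose opposite endpoint is put into $B_i$. The system $\cC_\pi$ asserts $\rho'$ for each selected quantifier, with $1$ added to argument $i$ if $a\in B_i$. A type is initial if it selects $+\varphi'$.

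Given a structure in which $\varphi'$ holds somewhere, orient its adjacent pairs arbitrarily, select the winning positions and record the positional strategy. This is a model of the specification. Conversely, the simple cover of a model defines a structure, in which pairs not joined by an edge are not adjacent. It also defines a strategy on the selected positions. Its finite plays are won by Eve, and its infinite plays are paths of the trace graph. Both constructions preserve finiteness.
\end{proof}

From now on $\cS$ is the specification of the input sentence.

\section{Satisfiability}\label{sec:sat}

\subsection{The characterisation}

As in~\cite{BF}, we keep one child for each type of neighbour. A \emph{label} is a triple $(\pi,h,B)$ with $h\in H_\pi\cup\{\bot\}$, $B\subseteq H_\pi$ and $|B|\le5n^2$. It is \emph{feasible} if $A(z+1_h)$ solves $\cC_\pi$ for some $z\in\Ni^H$ with support in $B$, where $1_\bot=0$.

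A \emph{skeleton} is a tree with feasible labels. Its root has an initial type and $h=\bot$. A node labelled $(\pi,h,B)$ has exactly one child for each $(\kappa,i)\in B$, and the label of this child has second component $(\kappa,1-i)$. Joining them by an edge of type $\kappa$ makes the skeleton an $\cS$-graph.

\begin{lem}\label{lem:skel}
$\cS$ has a model if and only if some skeleton has a good trace graph.
\end{lem}
\begin{proof}
Unravel a model from a vertex of initial type. At a copy of $v$ entered through an end of type $h$, apply Lemma~\ref{lem:sparse}(2) to $z(v)-1_h$, and let $B$ be the support of the variant. For each end in $B$, follow one edge with such an end at $v$. The resulting skeleton maps homomorphically to the model.

Conversely, fix a witness $z$ for each feasible label. Working down from the root, replace the child for $h'\in B$ by $z_{h'}$ copies of its subtree. All degree constraints now hold, and the result maps homomorphically to the skeleton.
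\end{proof}

\subsection{The algorithm and its complexity}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
There are exponentially many labels. The feasibility of each is an instance of $\Feas(\fA)$ of polynomial size. After these queries, we regard skeletons as $5n^2$-ary trees padded with blank nodes, and we store the trace nodes of an edge at its lower endpoint. A two-way alternating parity automaton with $O(|Q|)$ states can visit all nodes and follow all paths of the trace graph, and so check that this graph is good.

By Vardi's theorem~\cite{Var}, such an automaton has an equivalent nondeterministic parity tree automaton with exponentially many states and polynomially many priorities. The construction takes time exponential in the number of states and the arity, and polynomial in the alphabet. We intersect the result with the top-down check that the tree is a skeleton, and test emptiness in exponential time.

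If $\Feas(\fA)$ is in $\NEXP$, we instead guess a set of labels together with certificates of their feasibility. The remaining claims follow from Lemma~\ref{lem:lower} and~\cite{Gra}.
\end{proof}

With the bounds of Section~\ref{sec:arith}, this gives the satisfiability entries in the first three rows of Theorem~\ref{thm:table}.

\section{Finite satisfiability}\label{sec:fin}

\subsection{Terminology}

Consider the rational vector space with basis vectors $\langle c,X\rangle$, where $c$ is one of finitely many colours and $X$ is a finite set of rational \emph{values}. A \emph{tile system} is a finite set of \emph{shapes}. A shape $\tau$ has an arity $k_\tau$, a list $(c_1,I_1),\dots,(c_d,I_d)$ of colours with subsets of $\{1,\dots,k_\tau\}$, and a definable set $S_\tau\subseteq\Z^d$. We write $k$ for the largest arity.

A \emph{tile} is a pair $(\tau,s)$ with $s\in S_\tau$. A \emph{placement} $u$ of it assigns values $a_1<\dots<a_{k_\tau}$ to its \emph{positions} $1,\dots,k_\tau$, and has the vector
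\[
[u]=\sum_j s_j\,\langle c_j,\{a_i:i\in I_j\}\rangle .
\]
A finite multiset of placements is \emph{balanced} if its vectors add up to zero. We may also write a tuple of values inside a basis vector. This stands for its set of values, with the order type of the tuple added to the colour.

\begin{lem}\label{lem:tiles}
One can compute in exponential time a tile system, with some shapes called initial, such that $\cS$ has a finite model if and only if some balanced multiset uses an initial shape. The arities and the definitions of the $S_\tau$ have polynomial size.
\end{lem}
\begin{proof}
A \emph{ranking} of a digraph with priorities gives each node $w$ a rational $r_p(w)$ for each odd priority $p$. For each arc from $w$ to $w'$ it must satisfy $r_p(w)\ge r_p(w')$ if $w$ has priority at most $p$, with strict inequality if $w$ has priority $p$. A finite digraph with a ranking is clearly good. A finite good digraph has a ranking: let $r_p(w)$ count the nodes reachable from $w$ along arcs whose tails have priority at most $p$.

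There is a vertex shape for each $\pi$, each $B\subseteq H_\pi$ with $|B|\le4n^2$, and each order type of a ranking $r$ of $D_\pi$. Its vectors are $\sum_{h\in B}z_h\langle h,r\rangle$, where $z\in\N^B$ and $Az$ solves $\cC_\pi$. It is initial if $\pi$ is. There is an edge shape for each $\kappa$ and each order type of a ranking $(r^0,r^1,r^*)$ of $D_\kappa$. It has a single tile, with vector $-\langle(\kappa,0),r^0\rangle-\langle(\kappa,1),r^1\rangle$.

Given a finite model, rank its trace graph and take these vectors for all its vertices and edges. They add up to zero. Split each degree vector by Lemma~\ref{lem:sparse}(1) and clear denominators to get a balanced multiset.

Conversely, create a vertex or an edge for each member of a balanced multiset. By balance, the edge ends can be attached to vertices with the same ranks so that each vertex gets its prescribed degree vector. The ranks form a ranking of the trace graph.
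\end{proof}

The algorithm will be recursive, with more and more values held fixed. Let $P\subseteq\Q$ have $m$ elements. It divides $\Q\setminus P$ into $m+1$ intervals, the \emph{gaps}. Let $G$ be the group of order automorphisms of $\Q$ that fix $P$.

An \emph{$m$-marked tile} is a triple $t=(\tau,s,J)$, where $J$ is a set of $m$ positions. Its placements must map $J$ onto $P$, so each unmarked position belongs to a definite gap. We write $t+i$ for the result of also marking position $i$.

Let $[u]_P$ be the part of $[u]$ on the basis vectors $\langle c,X\rangle$ with $P\subseteq X$. A multiset is \emph{$P$-balanced} if these parts add up to zero. For a family $\cT$ of $m$-marked tiles, $\core(\cT)$ is the set of tiles occurring in some $P$-balanced multiset of placements from $\cT$. It does not depend on the choice of $P$. By Lemma~\ref{lem:tiles}, our task is to compute the core of the family of all tiles for $m=0$.

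The \emph{shadow} of $t$ is obtained from $[u]_P$, for any placement $u$ of $t$, by replacing each basis vector with its $G$-orbit. It lies in a space of finite dimension and depends linearly on $s$.

\subsection{The characterisation of the core}

Consider the following rules for deleting tiles from $\cT$.
\begin{itemize}
\item[(A)] Delete the tiles that occur in no finite multiset from $\cT$ whose shadows add up to zero.
\item[(B)] Fix a gap $g$. Put $F_0=\emptyset$ and $F_{r+1}=\core(\cT_r)$. Here $\cT_r$ consists of all $t+i$, with $t\in\cT$ and $i$ a position in $g$, such that $i$ is the last position of $t$ in $g$ or $t+(i+1)\in F_r$. The sets $F_r$ increase with $r$. Delete $t$ unless $t+i\in\bigcup_rF_r$ for all its positions $i$ in $g$.
\item[(B$'$)] The mirror image of (B), with ``first'' for ``last'' and $i-1$ for $i+1$.
\end{itemize}

\begin{lem}\label{lem:sound}
The rules do not change $\core(\cT)$.
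\end{lem}
\begin{proof}
Let $Z$ be a $P$-balanced multiset from $\cT$. Its shadows add up to zero, so its tiles survive (A). Let $b_1>b_2>\cdots$ be its values in $g$. The members of $Z$ that use $b_r$, marked also at that position, form a $(P\cup\{b_r\})$-balanced multiset. By induction on $r$, their tiles lie in $\cT_{r-1}$ and hence in $F_r$. So the tiles of $Z$ survive (B), and symmetrically (B$'$).
\end{proof}

For the converse we need a way of averaging over $G$, with weights that may be negative. Alternating sums like the boxes below are a common tool in linear algebra with data; see~\cite{BKM}.

\begin{lem}\label{lem:theta}
For every $\ell$ there is a finitely supported function $\theta$ from the increasing $\ell$-tuples of rationals to $\Q$, with total sum $1$, whose marginal $\theta_I$ on a set $I$ of coordinates depends only on $|I|$.
\end{lem}
\begin{proof}
Start with a point mass. Suppose that for each size below $j\ge1$ the marginals of that size agree, and let $|I|=j$. Then $\xi=\theta_I-\theta_{\{1,\dots,j\}}$ is a function on increasing $j$-tuples whose proper marginals vanish. Let $d_0<\dots<d_N$ be the values in its support. Summation by parts in each coordinate gives
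\[
\xi=\sum_{\nu\in\{1,\dots,N\}^j}\Xi(\nu)\bigotimes_{i=1}^j(\delta_{d_{\nu_i}}-\delta_{d_{\nu_i-1}}),
\qquad
\Xi(\nu)=\sum_{\bar a:\ a_i\ge d_{\nu_i}\text{ for all }i}\xi(\bar a),
\]
where $\delta_d$ is the point mass at $d$. If $\nu_{i+1}\le\nu_i+1$, the condition on $a_{i+1}$ follows from the one on $a_i$, and so $\Xi(\nu)=0$. Thus $\xi$ is a linear combination of \emph{boxes} $\bigotimes_i(\delta_{c_i'}-\delta_{c_i})$ with $c_1<c_1'<c_2<\dots<c_j'$.

Extend each box to increasing $\ell$-tuples by putting its factors at the coordinates in $I$ and suitable point masses elsewhere. The extension has marginal zero on every set that does not contain $I$. Subtracting the extensions from $\theta$ therefore corrects $\theta_I$ and changes no other marginal of size at most $j$. Do this for all $I$ and for $j=1,\dots,\ell$.
\end{proof}

\begin{lem}\label{lem:complete}
If no rule deletes a tile from $\cT$, then $\core(\cT)=\cT$.
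\end{lem}
\begin{proof}
All placements below are from $\cT$, and we identify $u$ with $[u]_P$ in sums and inequalities. Let $C$ be the rational cone that they generate, and write $v\le w$ if $w-v\in C$. The group $G$ preserves this preorder. It suffices to show that $-u\in C$ for every placement $u$.

A \emph{window} is a choice of a non-empty open interval, with rational or infinite ends, in each gap. A placement lies in the window if all its values outside $P$ do.

\emph{Step 1: for any window, every placement is at most a sum of placements in that window.}
We reach the window from the full gaps by moving one end of one interval at a time. By symmetry, it suffices to treat a placement $u$ of $t$ in a window $\Omega$, and the window $\Omega'$ obtained by lowering the right end of the interval in $g$ to $c$. Suppose that $u$ is not in $\Omega'$, and let $i$ be its first position in $g$ with $a_i\ge c$. By (B), $t+i\in F_r$ for some $r\ge1$. We use induction on $r$.

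There is a $(P\cup\{a_i\})$-balanced multiset $Z$ from $\cT_{r-1}$ that contains $u$ with $i$ marked. After applying an automorphism that fixes the values of $u$, we may assume that $Z$ lies in $\Omega$ and has no value in $[c,a_i)$. Forget the extra marks. The sum of $Z$ involves no basis vector containing $a_i$. So it does not change if we replace $a_i$ throughout by a value $a'<c$ of $\Omega$ that exceeds all values of $Z$ below $c$.

Hence $u$ is at most the sum of the modified placements. Each of them lies in $\Omega$. If one is not in $\Omega'$, its first position in $g$ with value at least $c$ directly follows the replaced position. Marking that position gives a tile of $F_{r-1}$, so the induction hypothesis applies.

\emph{Step 2: some finite sum $e$ of placements has the property that every placement is at most a multiple of $e$.}
Take disjoint windows $\Omega$ and $\Omega'$. For each $(\tau,J)$, choose finitely many tiles $(\tau,s,J)\in\cT$ whose vectors $s$ span those of all such tiles. Place each chosen tile in $\Omega$, and bound it by a sum of placements in $\Omega'$. Let $e$ be the total of these sums.

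The automorphisms that move only points of $\Omega$ fix $e$, and they act transitively on the placements of a tile in $\Omega$. So every placement in $\Omega$ of a chosen tile is at most $e$. Any other placement in $\Omega$ is a linear combination $\sum_jc_ju_j$ of these, and so is at most $\sum_j|c_j|\,e$. Step~1 extends the bound to all placements.

\emph{Step 3.}
By (A), the multiset defining $e$ extends to a finite multiset whose shadows add up to zero. Let $w\ge e$ be its sum. If $-w\in C$, then $-u=(Nw-u)+N(-w)\in C$ for large $N$, and we are done.

Suppose that $-w\notin C$. Then $v\mapsto\inf\{\lambda\in\Q:v\le\lambda w\}$ is a finite sublinear function on the span of $C$, with value $1$ at $w$. The Hahn--Banach theorem gives a $\Q$-linear real-valued function $f$ below it with $f(w)=1$. Note that $f\ge0$ on $C$.

Let $\bar b$ list in increasing order the values outside $P$ of the multiset defining $w$. For $\bar b'=\gamma\bar b$ with $\gamma\in G$, put $w(\bar b')=\gamma w$. By Step~2, $w(\bar b')\le Nw$ and $w\le Nw(\bar b')$ for some $N$. One $N$ serves for all $\bar b'$, because the stabiliser of $\bar b$ has finitely many orbits on these tuples. Hence $1/N\le f(w(\bar b'))\le N$.

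Let $\theta$ be the product, over the gaps, of the functions from Lemma~\ref{lem:theta}. Choose $\varepsilon>0$ with $\varepsilon\|\theta\|_1<1/N$. By the product Ramsey theorem, the gaps have arbitrarily large finite subsets such that $f(w(\bar b'))$ varies by at most $\varepsilon$ on the tuples drawn from them. Move the support of $\theta$ into these subsets, preserving the order. Then
\[
\sum_{\bar b'}\theta(\bar b')f(w(\bar b'))\ \ge\ 1/N-\varepsilon\|\theta\|_1\ >\ 0 .
\]
However, the $\theta$-average of the images of a basis vector of $w$ depends only on its colour and on its number of values in each gap, that is, on its $G$-orbit. As the shadows add up to zero, $\sum_{\bar b'}\theta(\bar b')w(\bar b')=0$. This is a contradiction.
\end{proof}

\subsection{The algorithm}

To compute $\core(\cT)$, we apply the rules until nothing changes, computing the sets $F_r$ recursively. For $m=k$ there are no unmarked positions, so the recursion stops. It remains to represent the families, which may be infinite.

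\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Assume that $\Hull(\fA)$ is decidable. Call $\cT$ \emph{flat} if, for each $(\tau,J)$, the set $\{s:(\tau,s,J)\in\cT\}$ is the intersection of $S_\tau$ with a rational affine subspace, possibly empty. We store these subspaces. Emptiness and inclusion of flat families are decidable. A strict inclusion increases the dimension of the affine hull of one of the sets. So a chain of flat families has at most $N=\sum_\tau2^{k_\tau}(d_\tau+1)$ strict steps, where $S_\tau\subseteq\Z^{d_\tau}$.

The shadows of a flat family form a definable set $S$. A tile survives (A) exactly when its shadow lies in the largest linear subspace $L^*$ of the cone generated by $S$. To compute $L^*$, start with $L=0$, and ask whether the image of $S\setminus L$ modulo $L$ has a zero sum. If so, find one by enumeration, add its members to $L$ and repeat. These members lie in $L^*$. If there is none, then $L=L^*$, since $L^*$ is spanned by the members of zero sums from $S$. Thus (A) can be carried out, and it preserves flatness.

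By downward induction on $m$, the families $\cT_r$ and $F_r$ in (B) are flat and computable, and they stabilise within $N$ steps. So (B) and (B$'$) can be carried out too, and they preserve flatness. The procedure stops after at most $N+1$ rounds. By Lemmas~\ref{lem:sound} and~\ref{lem:complete} it returns $\core(\cT)$. We accept if the core of the family of all tiles contains a tile of initial shape. The converse implication is Lemma~\ref{lem:lower}.
\end{proof}

\subsection{The complexity analysis for automatic constraints}

\begin{thm}\label{thm:aut}
Finite satisfiability for $\mGP[\Aut]$ is in $\EXP$.
\end{thm}
\begin{proof}
Each call of the procedure makes at most $2(k+1)(N+1)^2$ recursive calls, and the depth is at most $k$. Since $k$ is polynomial and $N$ is exponential, there are exponentially many calls in all. If every $S_\tau$ is a singleton, then (A) amounts to solving linear programs of exponential size. So it suffices to make all $S_\tau$ singletons.

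Let $\tau$ be a vertex shape, and take an automaton for $S_\tau$ from Lemma~\ref{lem:nfa}. For any vector $s$, write $[\tau,s,\bar a]$ for $\sum_js_j\langle c_j,\{a_i:i\in I_j\}\rangle$. Use new colours $(\tau,q)$ for the states $q$, and additional values $b<b'$. Replace $\tau$ by single tiles, one for each order type of the values, with the vectors
\[
\begin{array}{ll}
\langle\tau,q,\bar a,b\rangle & \text{for an initial state } q,\\[2pt]
{[\tau,d,\bar a]}-2\langle\tau,q,\bar a,b\rangle+\langle\tau,q',\bar a,b'\rangle & \text{for a transition from $q$ to $q'$ on the digit vector } d,\\[2pt]
-\langle\tau,q,\bar a,b\rangle & \text{for a final state } q.
\end{array}
\]
The shapes in the first line are initial if $\tau$ was.

Consider an accepting run on an expansion $d_1\cdots d_\ell$ of $s$, with increasing additional values. Take its first tile $2^\ell$ times, the tile of its $j$th transition $2^{\ell-j}$ times, and its last tile once. The sum is $[\tau,s,\bar a]$.

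Conversely, take a finite non-negative combination of new placements in which the new colours cancel. Any placement in it extends, within the combination, backwards and forwards to an accepting run, because the additional values strictly increase along transitions. Subtract the largest possible multiple of this run, and repeat. This writes the combination as a non-negative rational combination of runs. So the condition of Lemma~\ref{lem:tiles} is preserved. The arity grows by two, and the system still has exponential size.
\end{proof}

\section{The convex hull problem}\label{sec:hull}

\subsection{Rational separation}

\begin{defi}
An arithmetic has \emph{rational separation} if the following holds for every definable $S\subseteq\Z^d$ with $d\ge1$. Whenever $\alpha\in\R^d$ has coordinates that are linearly independent over $\Q$, and $\alpha\cdot s\ge0$ on $S$, there is a non-zero $\beta\in\Q^d$ with $\beta\cdot s\ge0$ on $S$.
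\end{defi}

No bound on $\beta$ is required. This will let us prove the property non-constructively.

\begin{lem}\label{lem:search}
If $\fA$ has rational separation and $\Feas(\fA)$ is decidable, then $\Hull(\fA)$ is decidable.
\end{lem}
\begin{proof}
We use recursion on $d$. For $d=0$ the problem is a test of non-emptiness. Otherwise, search in parallel for a zero sum from $S$ and for a non-zero $\beta\in\Z^d$ that is non-negative on $S$. Candidates of both kinds can be checked with $\Feas(\fA)$. If $\beta$ is found, then every zero sum lies in $S\cap\beta^\perp$. We continue with this set, dropping a coordinate at which $\beta$ is non-zero.

One of the searches succeeds. If $0$ is not in the convex hull of $S$, then some non-zero real linear form $f$ is non-negative on $S$. Write $f=\sum_i\alpha_ig_i$ with integer forms $g_i$ and as few summands as possible. Then both the $\alpha_i$ and the $g_i$ are linearly independent over $\Q$. Rational separation for the image of $S$ under $(g_i)_i$ gives a non-zero rational form $\sum_i\beta_ig_i$ that is non-negative on $S$.
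\end{proof}

\begin{thm}\label{thm:sep}
$\Div$ and $\Pow$ have rational separation.
\end{thm}

By Lemma~\ref{lem:search} and Theorem~\ref{thm:main}(2), this gives the two decidability results for finite models in Theorem~\ref{thm:table}. We begin with the part of the proof common to both arithmetics.

Call a system \emph{basic} if it is a conjunction of linear equations, linear inequalities and \emph{non-linear atoms} $z\mid z'$ (respectively $z=2^{z'}$) between variables. Every definable set is a finite union of linear images of solution sets of basic systems. Indeed, congruences and non-divisibility can be expressed with remainders, and powers can be named by new variables.

Suppose that $S$ and $\alpha$ violate rational separation. Choose rational vectors $\beta_n\to\alpha$ and points $s_n\in S$ with $\beta_n\cdot s_n<0$. Then
\[
0\le\alpha\cdot s_n<\|\alpha-\beta_n\|\,\|s_n\|.
\]
Passing to a subsequence, we may assume that $s_n=\Lambda z_n$, where all $z_n$ solve the same basic system $\cC$, all of whose solutions are mapped into $S$. In a non-principal ultrapower ${}^*\Z$, the sequence $(z_n)$ gives a solution $z$ of $\cC$. The vector $s=\Lambda z$ is non-zero, and $\alpha\cdot s/\|s\|$ is infinitesimal. We will turn $z$ into a standard solution that is negative under $\alpha$.

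Let $E\subseteq{}^*\Z$ be the group generated by $1$ and the coordinates of $z$. Two non-zero elements have the same \emph{level} if their ratio is neither infinite nor infinitesimal. Elements of distinct levels are linearly independent, so there are finitely many levels $0,\dots,\ell$. The elements of level at most $j$, together with $0$, form a subgroup $E_j$, and
\[
\Z=E_0\subset E_1\subset\dots\subset E_\ell=E.
\]
Each quotient $E_j/E_{j-1}$ is finitely generated and torsion-free, hence free.

Choose a positive $m_j\in E$ of each level $j$, with $m_0=1$. For $\Pow$ and $j\ge1$, choose $m_j$ to be the left side of an atom $m_j=2^{x_j}$ of $\cC$ if there is one of that level, and then call $j$ a \emph{power level}. Let $\lambda_j(a)$ be the standard part of $a/m_j$, for $a\in E_j$. For $j\ge1$, this is a homomorphism to $\R$ with kernel $E_{j-1}$.

Let $j^*$ be the largest level of a coordinate $s^i$ of $s$. Then $\sum_i\alpha_i\lambda_{j^*}(s^i)=0$. Since the $\alpha_i$ are independent and $\lambda_0$ is the identity on $\Z$, we have $j^*\ge1$. By independence again, the linear function $\mu\mapsto\sum_i\alpha_i\mu(s^i)$ on $\operatorname{Hom}(E_{j^*}/E_{j^*-1},\R)$ is non-zero at some rational point. It vanishes at $\lambda_{j^*}$, so it is negative at rational points arbitrarily close to $\lambda_{j^*}$.

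Let $Y\subseteq E$ consist of the $m_j$, the coordinates of $z$, their differences, and the differences between the two sides of the linear constraints of $\cC$. For $j\ge1$, choose homomorphisms $\mu_j:E_j\to\Q$ that vanish on $E_{j-1}$ and are close enough to $\lambda_j$ that
\begin{equation}\label{eq:mu}
\mu_j(a)\text{ has the sign of $a$ for all $a\in Y$ of level $j$},\qquad \sum_i\alpha_i\mu_{j^*}(s^i)<0.
\end{equation}
We may rescale each $\mu_j$ by a positive rational.

\begin{lem}\label{lem:real}
For all large integers $t$, there are a homomorphism $h_t:E\to\Z$ with $h_t(1)=1$ and integers $M_{j,t}$, such that
\begin{enumerate}
\item $h_t(z)$ satisfies the non-linear atoms of $\cC$;
\item $M_{0,t}=1$ and $M_{j,t}\ge tM_{j-1,t}$ for $j\ge1$;
\item $h_t(a)/M_{j,t}\to\mu_j(a)$ as $t\to\infty$, for all $j\ge1$ and $a\in E_j$.
\end{enumerate}
\end{lem}

This lemma implies Theorem~\ref{thm:sep}. For large $t$, the map $h_t$ preserves the signs of all elements of $Y$, by \eqref{eq:mu}. So $h_t(z)$ is a solution of $\cC$ in $\N$, and $h_t(s)\in S$. But $\alpha\cdot h_t(s)<0$, again by \eqref{eq:mu}, which is a contradiction.

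We prove the lemma separately for the two arithmetics, omitting the subscript $t$.

\subsection{Exponentiation}

\begin{proof}[Proof of Lemma~\ref{lem:real} for $\Pow$]
Rescale so that $\mu_j(m_j)=1$. Let $B_0=\{1\}$. For $j\ge1$, choose $B_j\subseteq E_j$ that contains $m_j$ and gives a basis of $(E_j/E_{j-1})\otimes\Q$. Take $D\ge1$ such that $DE$ lies in the integer span of $\bigcup_jB_j$. Put $N_\ell=D$ and $N_{j-1}=DN_j\phi(N_j)$, where $\phi$ is Euler's function.

We define $h$ level by level, so that $h(b)\equiv b\pmod{N_j}$ in ${}^*\Z$ for $b\in B_j$. Then the linear extension of $h$ takes integer values on $E$, and
\begin{equation}\label{eq:cong}
h(a)\equiv a\pmod{N_j\phi(N_j)}\qquad\text{for }a\in E_{j-1}.
\end{equation}

If $j$ is not a power level, put $M_j=tM_{j-1}$. If it is, then $x_j$ is infinite and lies in $E_{j-1}$, and we put $M_j=h(m_j)=2^{h(x_j)}$. By induction, $h(x_j)\to\infty$. So \eqref{eq:cong} gives the required congruence $2^{h(x_j)}\equiv2^{x_j}\pmod{N_j}$ for large $t$. For every other $b\in B_j$, choose $h(b)$ in the required residue class and within $N_j$ of $\mu_j(b)M_j$.

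We check (2) at a power level $j$. Let $i$ be the previous power level; if there is none, put $i=0$ and $x_0=0$. The element $x_j-x_i$ of $Y$ is positive and infinite, and its level is below $j$. By induction, $h(x_j-x_i)\ge ct$ for a constant $c>0$ and large $t$. Hence $M_j/M_{j-1}\ge2^{ct}/t^\ell\ge t$ for large $t$. Condition (3) follows from (2) and the choice of $h$ on $B_j$.

Finally, consider an atom $a=2^b$ of $\cC$. If $a$ is standard, then $h$ fixes $a$ and $b$. Otherwise $a$ has a power level $j$. Then $b=x_j+c$ and $a=2^cm_j$ for a standard integer $c$. These linear relations are preserved by $h$, so $h(a)=2^{h(b)}$.
\end{proof}

\subsection{Divisibility}

\begin{proof}[Proof of Lemma~\ref{lem:real} for $\Div$]
Rescale so that $\mu_j$ maps $E_j$ onto $\Z$. Choose a basis $e_0=1,e_1,\dots,e_n$ of $E$ in which each $E_j$ is spanned by an initial segment, and $\mu_j$ is $1$ on the last element of this segment and $0$ on the others. Let $M_j$ be the value of $h$ on that last element. Conditions (2) and (3) hold if $h(e_i)\ge t\,h(e_{i-1})$ for all $i\ge1$. So it suffices to satisfy (1) while choosing $h(e_1),h(e_2),\dots$ in turn, each as large as we like.

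Let $W_i$ be the span of $e_0,\dots,e_i$. The \emph{index} of $a\ne0$ is the least $i$ with $a\in W_i$, and $\lc(a)$ is the coefficient of this $e_i$ in $a$. Let $\Delta$ be the set of non-zero $a$ that occur in an atom $a\mid b$ of $\cC$. Atoms with $a=0$ have $b=0$ and need no attention.

If $a\ne0$ is proportional over $\Q$ to an element of $\Delta$, put
\[
V_a=\{b\in E:\ a\mid kb\text{ in }{}^*\Z\text{ for some standard }k\ge1\}.
\]
For other $a\ne0$, put $V_a=E\cap\Q a$. These are subgroups with three properties.
\begin{itemize}
\item[(i)] If $kb\in V_a$ for $b\in E$ and a non-zero integer $k$, then $b\in V_a$.
\item[(ii)] If $0\ne b\in V_a$, then $V_b\subseteq V_a$.
\item[(iii)] If $a$ has index $i$, then all elements of $V_a\cap W_i$ are proportional to $a$.
\end{itemize}
The first two are immediate. For the third, an element $b\in W_i$ has level at most that of $a$, so an integer quotient $kb/a$ is standard.

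Choose a finite set $\Gamma\subseteq E\setminus\{0\}$ that contains $\Delta$ and, for each $a\in\Delta$, an element of $V_a$ of each index occurring in $V_a$. Close $\Gamma$ under \emph{elimination}: if $b,c\in\Gamma$ have the same index, add $\lc(c)b-\lc(b)c$ unless it is zero. Elimination lowers the index, so $\Gamma$ remains finite. Call a prime \emph{exceptional} if it is at most $|\Gamma|$ or divides some $\lc(b)$ with $b\in\Gamma$. Call the other primes \emph{ordinary}. We write $v_p$ for the $p$-adic valuation.

\emph{Exceptional primes.}
The atoms of $\cC$ and the conditions $a\ne0$ for $a\in\Delta$ are first-order statements about $e_1,\dots,e_n$ that hold in ${}^*\Z$. So they hold for some standard integers. This gives a homomorphism $h^\circ:E\to\Z$ that fixes $1$, preserves the non-linear atoms and is non-zero on $\Delta$. For each exceptional $p$ we require $h(e_i)\equiv h^\circ(e_i)$ modulo a fixed power of $p$ that divides no $h^\circ(a)$ with $a\in\Delta$. Then $v_p(h(a))\le v_p(h(b))$ for every atom $a\mid b$ with $a\in\Delta$.

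\emph{Ordinary primes.}
After choosing $h$ on $W_i$, we maintain that $h$ is non-zero on $\Gamma\cap W_i$, and the following invariant. If an ordinary prime $p$ divides $h(b)$ for some $b\in\Gamma\cap W_i$, then there are $a\in\Gamma\cap W_i$ and $w\ge1$ such that
\begin{equation}\label{eq:inv}
\begin{array}{ll}
v_p(h(b))\ge w&\text{for } b\in V_a\cap W_i,\\
v_p(h(b))=w&\text{for } b\in\Gamma\cap V_a\cap W_i,\\
v_p(h(b))=0&\text{for } b\in(\Gamma\cap W_i)\setminus V_a .
\end{array}
\end{equation}
For $i=0$ there is no such prime. At step $i\ge1$, call an ordinary prime \emph{old} if it divides some $h(b)$ with $b\in\Gamma\cap W_{i-1}$. There are finitely many old primes. For each of them we keep its $a$ and $w$, and impose one congruence on $h(e_i)$.

Suppose first that $V_a$ has no element of index $i$. Each $b\in\Gamma$ of index $i$ has $p\mid h(b)$ for exactly one residue of $h(e_i)$ modulo $p$. As $p>|\Gamma|$, we can avoid all these residues, and \eqref{eq:inv} is preserved.

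Otherwise there is $c\in\Gamma\cap V_a$ of index $i$. Choose $h(e_i)$ modulo $p^w$ so that $p^w\mid h(c)$. For $b\in V_a\cap W_i$, the element $\lc(c)b$ is an integer multiple of $c$ plus an element of $V_a\cap W_{i-1}$. So $p^w\mid h(b)$. Among the $p$ lifts of the residue modulo $p^{w+1}$, each $b\in\Gamma\cap V_a$ of index $i$ has $p^{w+1}\mid h(b)$ for exactly one, and we avoid these. If $b\in\Gamma\setminus V_a$ has index $i$, then by (i) the element $\lc(c)b-\lc(b)c$ lies in $(\Gamma\cap W_{i-1})\setminus V_a$. Its value is not divisible by $p$, so neither is $h(b)$. Again \eqref{eq:inv} is preserved.

By the Chinese remainder theorem, the congruences for the exceptional and old primes have arbitrarily large solutions $h(e_i)$. Take one so large that $h$ is non-zero on $\Gamma\cap W_i$.

Now let $p$ be an ordinary prime that is not old and divides $h(a)$, where $a\in\Gamma$ has index $i$. Put $w=v_p(h(a))$. If $p\mid h(b)$ for some $b\in\Gamma\cap W_i$, then $b$ has index $i$. Moreover $\lc(a)b-\lc(b)a=0$, since otherwise $p$ would be old. So $b\in V_a$, which gives the last line of \eqref{eq:inv}. The other two lines follow from (iii), because $p$ divides no leading coefficient of $\Gamma$.

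At the end, let $a'\mid b'$ be an atom with $a'\in\Delta$, and let $p$ be an ordinary prime dividing $h(a')$. By \eqref{eq:inv}, $a'\in V_a$ and $v_p(h(a'))=w$. By (ii), $b'\in V_{a'}\subseteq V_a$, so $v_p(h(b'))\ge w$. Together with the exceptional primes, this shows that $h(a')\mid h(b')$.
\end{proof}

\subsection{An arithmetic that separates the two problems}\label{sec:counter}

The next theorem gives the last row of Theorem~\ref{thm:table}, and completes its proof.

\begin{thm}
There is an arithmetic $\fA$ for which $\Feas(\fA)$ is decidable and $\Hull(\fA)$ is undecidable.
\end{thm}
\begin{proof}
Enumerate the Turing machines so that machine $0$ halts at once. Let $p_0=(a_0,b_0)=(0,0)$. For $n\ge1$, compute a pair $p_n=(a_n,b_n)$ of positive integers with the following properties.
\begin{enumerate}
\item Both coordinates are divisible by $n!$.
\item $|b_n/a_n-\sqrt2|<1/n$, and $b_n/a_n>\sqrt2$ if and only if machine $v_2(n)$ halts within $n$ steps.
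\item For all integer pairs $(c,d)\ne(0,0)$ with $|c|,|d|\le n$, the number $ca_n+db_n$ has the sign of $c+d\sqrt2$, and its absolute value exceeds $n\big(1+\sum_{m<n}(a_m+b_m)\big)$.
\end{enumerate}
To do so, take a rational slope close enough to $\sqrt2$ on the required side, and scale. Let $\fA$ consist of the linear constraints and the relations $R_e=\{p_n:n\ge1,\ v_2(n)=e\}$ for $e\in\N$.

The set $R_e\cup(-R_0)$ is definable. If machine $e$ does not halt, then the form $b-\sqrt2a$ is negative on this set, so there is no zero sum. If it halts, then the slopes in $R_e$ and in $R_0$ both tend to $\sqrt2$ from above. Some point of $R_e$ then lies in the cone spanned by two points of $R_0$, which gives a zero sum. So $\Hull(\fA)$ is undecidable.

To decide $\Feas(\fA)$, guess the infinite variables. For each remaining atom $R_e(u,v)$, introduce the unique index $n$ with $a_n\le u<a_{n+1}$. The atom holds exactly when $(u,v)=p_n$ and $n\equiv2^e\pmod{2^{e+1}}$. Guess the truth values of these congruences. Then eliminate the original variables by Presburger quantifier elimination, treating the coordinates of the points $p_n$ and $p_{n+1}$ as parameters. This leaves Presburger conditions on indices $n_1,\dots,n_r$, together with a quantifier-free Presburger formula $\psi(p_{n_1},\dots,p_{n_r})$.

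Let $N$ exceed all moduli in $\psi$ and, for each atom of $\psi$, the sum of the absolute values of its coefficients and its constant. By (1), points with index at least $N$ contribute nothing to a congruence. In an equation or inequality, collect the terms with equal indices. If some index $n\ge N$ has coefficients $(c,d)\ne(0,0)$, then by (3) the largest such index determines the sign, which is that of $c+d\sqrt2$. So the truth of $\psi$ can be computed from the order type of the indices and the values of those below $N$. This is again a Presburger condition on the indices, and the whole question is decidable.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Theorem~\ref{thm:main} identifies the arithmetics over which the logic is decidable, for arbitrary and for finite models. Like~\cite{LT}, it excludes constant symbols. In this generality the exclusion is necessary.

\begin{prop}\label{prop:const}
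With one constant symbol, satisfiability and finite satisfiability for $\GP[\Div]$ are undecidable.
\end{prop}
\begin{proof}
With a constant $c$, the sentence $\forall x\,(U(x)\leftrightarrow R_U(c,x))$ makes $|U|$ a number of neighbours of $c$. So we can impose any system on the sizes of unary predicates.

Take predicates $U,U',W$ of finite positive sizes $u$, $u+1$ and $w$. Require $u\mid w$ and $u+1\mid w$, so that $w\ge u(u+1)$. Require also that each element of $W$ has exactly one $F$-successor in $U$, and that each element of $U$ has at most as many $F$-predecessors in $W$ as it has $R$-successors in $U'$. This forces $w\le u(u+1)$, and equality can be realised in a finite structure.

Thus we can express the function $u\mapsto u(u+1)$ on positive integers. Together with addition it defines multiplication, so Hilbert's tenth problem reduces to both problems.
\end{proof}

The proof of Theorem~\ref{thm:sep} gives no bound on the separating hyperplanes. The exact complexity of finite satisfiability with divisibility or with exponentiation therefore remains open.

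\end{document}
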